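\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\On}{\mathrm{Out}(F_n)}
\newcommand{\G}{\Gamma}

\begin{document}

\title[Twists and $C^*$-simplicity]{Twists show that mapping class groups and $\mathrm{Out}(F_n)$ are $C^*$-simple}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bridson and de la Harpe proved that non-exceptional mapping class groups and the groups $\On$, $n\ge3$, are Powers groups, and hence $C^*$-simple. We give an elementary proof based on twists. For surfaces it uses four textbook facts about simple closed curves. For $\On$ it uses only reduced words and the Cayley tree.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\lambda$ be the left-regular representation of a group $\G$ on $\ell^2(\G)$, and let $C^*_\lambda(\G)$ be the closed linear span of $\lambda(\G)$ in the operator norm. One calls $\G$ \emph{$C^*$-simple} when this algebra has no two-sided ideals other than zero and itself. Bridson and de la Harpe \cite{BrH} showed that mapping class groups, with a few small exceptions, and the outer automorphism groups $\On$ of free groups of rank $n\ge3$ are $C^*$-simple. They obtained the stronger conclusion that these are \emph{Powers groups}, which also gives uniqueness of the trace and simplicity of many reduced crossed products \cite{HaS}. This note proves that stronger conclusion, for the same surfaces and ranks, by elementary means (Theorems \ref{mod} and \ref{out}).

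The original deduction is short, but its ingredients are deep. For surfaces it needs Thurston's boundary, the north-south dynamics of pseudo-Anosov classes, and the structure of the stabilizers of their fixed points. For free groups it needs the corresponding theorems of Bestvina, Feighn and Handel \cite{BFH} and of Levitt and Lustig \cite{LeL}, which rest on train tracks and $\mathbb R$-trees. Today one can also apply results on acylindrically hyperbolic groups \cite{DGO}, \cite{AbD}, \cite{Oza}, after constructing suitable actions on hyperbolic spaces \cite{MaM}, \cite{BeFu}, \cite{BeFe}. Or one can use the theorem that a group with trivial amenable radical and countably many amenable subgroups is $C^*$-simple \cite{BKKO}, together with strong forms of the Tits alternative.

None of this theory enters our proof. We show that an infinite group is a Powers group if it acts on a set that is the union of two ``small'' subsets. For a surface, we choose two curves that fill it and divide all curves according to which of the two they cross more often. For a free group, the two subsets are translates of the set of cyclic words in which a given generator accounts for at most a third of the letters. In each case, smallness is detected by the powers of an explicit twist.

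Several ideas are borrowed. The division of the set of curves comes from the ping-pong argument for two Dehn twists of Ishida \cite{Ish} and Hamidi-Tehrani \cite{Ham}, which Clay and Pettet \cite{ClP} adapted to free groups. The closest precedent for our treatment of $\On$ is the work of Kapovich and Lustig \cite{KaL}, who count letters to show that iterated twists push geodesic currents towards a primitive class. The additional point here is to choose a twist for which this happens uniformly on a set so large that two of its translates cover everything.

The paper \cite{BrH} also has two companion results on subgroups, which need not contain any twists. At the end of Section 2 we recover them from our criterion, but we do not simplify the geometric input for those two results.

\section{A Covering Criterion for Powers Groups}

Let $\G$ act on a set $X$. We say that $F\subset\G$ \emph{displaces} $Y\subset X$ if $fY\cap Y=\emptyset$ for every $f\in F$. Following \cite{Har}, call $\G$ a \emph{Powers group} if, given a finite set $F\subset\G\smallsetminus\{e\}$ and $N\ge1$, one can find a subset $C\subset\G$ which is displaced by $F$ and whose complement $D$ has $N$ pairwise disjoint left translates $\gamma_1D,\dots,\gamma_ND$. Such groups are $C^*$-simple by the argument of Powers \cite{Pow}, which is recalled in the Appendix.

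Call $Y\subset X$ \emph{small} if every finite subset of $\G\smallsetminus\{e\}$ displaces some translate $gY$ of $Y$. Translates of small sets are small. The following statement takes the place of \cite[Proposition 1.1]{BrH}, with which it shares the use of an orbit map.

\begin{proposition}\label{cover}
If an infinite group $\G$ acts on a non-empty set $X$ that is the union of two small subsets, then $\G$ is a Powers group.
\end{proposition}

\begin{proof}
Let $F$ and $N$ be given, and write $X=Y\cup Z$ with $Y$ and $Z$ small. After translating both sets by the same element, we may assume that $F$ displaces $Y$. Choose distinct $h_1,\dots,h_N\in\G$. Some translate $gZ$ is displaced by $\{h_j^{-1}h_k\mid j\ne k\}$. Put $\gamma_j=h_jg$, so that the sets $\gamma_jZ$ are pairwise disjoint.

Fix $x\in X$, and let $C=\{\gamma\in\G\mid\gamma x\in Y\}$ and $D=\G\smallsetminus C$. Then $F$ displaces $C$. Since $Dx\subset Z$, the sets $\gamma_jD$ are pairwise disjoint.
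\end{proof}

We recognize small sets by an induction familiar from the study of topologically free actions.

\begin{lemma}\label{small}
Let $Y\subset X$ and $p\in X$. Suppose that
\begin{enumerate}
\item[(i)] every finite subset of $\G$ all of whose elements move $p$ displaces some translate of $Y$;
\item[(ii)] only the identity fixes every point of $Y\cap\G p$.
\end{enumerate}
Then $Y$ is small.
\end{lemma}

\begin{proof}
By conjugation, (i) holds with any point of $\G p$ in place of $p$, and (ii) holds with any translate of $Y$ in place of $Y$. The empty set displaces $Y$. Suppose inductively that a finite set $F$ displaces $gY$, and let $f\ne e$. By (ii), $f$ moves a point $q\in gY\cap\G p$. Every element of $F$ moves $q$ as well, because $q\in gY$. By (i), $F\cup\{f\}$ displaces a translate of $Y$.
\end{proof}

\section{Mapping Class Groups and $\On$ Satisfy the Covering Criterion}

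Let $S$ be a compact connected orientable surface, and let $\Mod_S$ be its group of orientation-preserving homeomorphisms modulo isotopy. Neither homeomorphisms nor isotopies are required to fix the boundary. As in \cite{BrH}, we exclude genus $0$ with at most four boundary components, genus $1$ with at most two, and genus $2$ with none.

By a \emph{curve} we mean the isotopy class of a simple closed curve that is neither null-homotopic nor parallel to the boundary. Let $X$ be the set of curves, $i(\cdot,\cdot)$ the geometric intersection number, and $T_c$ the Dehn twist about $c$. By the definition of a twist, $fT_cf^{-1}=T_{fc}$ for $f\in\Mod_S$. We use four classical facts, all found in Chapter 3 of \cite{FaM}.
\begin{enumerate}
\item[(A)] For all curves $c,x,z$ and all $k\ge1$,
\[
\bigl|\,i(T_c^kx,z)-k\,i(x,c)\,i(c,z)\,\bigr|\le i(x,z).
\]
\item[(B)] If $c\ne c'$, there is a curve $z$ with $i(c,z)=0<i(c',z)$.
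\item[(C)] There are two curves $a,b$ that \emph{fill} $S$: in minimal position, they cut $S$ into discs and annular neighbourhoods of boundary components.
\item[(D)] $\Mod_S$ acts faithfully on $X$.
\end{enumerate}

Fix $a$ and $b$ as in (C). Then $i(x,a)+i(x,b)>0$ for every curve $x$. In particular $i(a,b)>0$, so $T_a$ has infinite order by (A). Moreover, for each curve $z$ there is a constant $K_z$ such that
\begin{equation}\label{fill}
i(x,z)\le K_z\bigl(i(x,a)+i(x,b)\bigr)\qquad\text{for all }x\in X.
\end{equation}
Indeed, $z$ is homotopic to a closed edge path in the graph $a\cup b$; let $K_z$ be its number of edges. The curve $x$ can be drawn so that it avoids the vertices and crosses the graph just $i(x,a)+i(x,b)$ times (use hyperbolic geodesics and perturb $x$). Counting its crossings with the edge path gives \eqref{fill}.

\begin{lemma}\label{curves}
The set $Y=\{x\in X\mid i(x,a)\ge i(x,b)\}$ is small for $\G=\Mod_S$.
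\end{lemma}

\begin{proof}
We check the conditions of Lemma \ref{small} with $p=a$.

(i) For $x\in Y$ we have $i(x,a)>0$, and (A) and \eqref{fill} give
\begin{equation}\label{unif}
\left|\frac{i(T_a^kx,z)}{k\,i(x,a)}-i(a,z)\right|\le\frac{2K_z}{k}\qquad\text{for all }z\in X.
\end{equation}
Suppose that $fa\ne a$. Choose $z$ with $i(a,z)=0<i(fa,z)$. For a large constant $M$, the function $h(y)=M\,i(y,z)-i(y,b)$ satisfies $h(a)<0<h(fa)$. Both $h(y)$ and $h(fy)$ are linear combinations of the intersection numbers of $y$ with the four fixed curves $z,b,f^{-1}z,f^{-1}b$. As the bound in \eqref{unif} is independent of $x$, for all large $k$ we have
\[
h(y)<0<h(fy)\qquad\text{for every }y\in T_a^kY.
\]
Hence $fT_a^kY\cap T_a^kY=\emptyset$. One value of $k$ serves for finitely many such $f$.

(ii) Suppose that $f$ fixes $Y\cap\G a$ pointwise. We first show that $f$ fixes every curve $c$ with $i(c,a)>i(c,b)$. By (A), the curves $x_k=T_c^ka$ satisfy
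\[
i(x_k,z)/k\longrightarrow i(a,c)\,i(c,z)\qquad\text{for all }z\in X,
\]
and $i(a,c)>0$. For large $k$ it follows that $x_k\in Y$, so $fx_k=x_k$ and $i(x_k,f^{-1}z)=i(x_k,z)$. In the limit, $i(fc,z)=i(c,z)$ for all $z$, and $fc=c$ by (B).

In particular $fb=b$, so $f$ commutes with $T_b$. Now let $x$ be any curve. For large $k$ we have
\[
i(T_b^kx,a)>i(x,b)=i(T_b^kx,b).
\]
This follows from (A) if $i(x,b)>0$; otherwise $T_b^kx=x$ and $i(x,a)>0$. Thus $f$ fixes $T_b^kx$, and therefore $x$. By (D), $f=e$.
\end{proof}

The lemma applies equally with $a$ and $b$ exchanged, and the two resulting sets cover $X$. Proposition \ref{cover} now gives:

\begin{theorem}\label{mod}
For every surface $S$ as above, $\Mod_S$ is a Powers group, and hence is $C^*$-simple.
\end{theorem}

For free groups, letter counts replace intersection numbers. Let $F_n$ have basis $a_1,\dots,a_n$, where $n\ge3$. Now let $X$ be the set of non-trivial conjugacy classes $[w]$ in $F_n$, with $[w]$ and $[w^{-1}]$ identified. The group $\G=\On$ acts on $X$. For $x\in X$, let $|x|$ be the length of a cyclically reduced word representing $x$, and let $|x|_i$ be the number of letters $a_i^{\pm1}$ in that word. Put
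\[
L_i(x)=|x|-|x|_i,\qquad Y_i=\{x\in X\mid 3|x|_i\le|x|\}.
\]
Our twist $t_i\in\On$ is the class of the automorphism
\[
a_i\mapsto a_i,\qquad a_j\mapsto a_i^{\,j}\,a_j\,a_i^{\,j}\quad(j\ne i).
\]

\begin{lemma}\label{twist}
For $x\in X$ and $k\ge1$ we have $|t_i^kx|_j=|x|_j$ whenever $j\ne i$, and
\[
|t_i^kx|_i\ge k\bigl(L_i(x)-|x|_i\bigr).
\]
\end{lemma}

\begin{proof}
We may assume that $L=L_i(x)$ is positive. Represent $x$ by a cyclically reduced word
\begin{equation}\label{word}
w=y_1a_i^{m_1}\,y_2a_i^{m_2}\cdots y_La_i^{m_L},
\end{equation}
where the $y_s$ are letters other than $a_i^{\pm1}$, indices are read modulo $L$, and $m_s\in\mathbb Z$. Being cyclically reduced means that $m_s\ne0$ whenever $y_{s+1}=y_s^{-1}$.

Put $\nu(a_j^{\pm1})=\pm j$. The effect of $t_i^k$ on this cyclic word is to add $k(\nu(y_s)+\nu(y_{s+1}))$ to $m_s$. This increment vanishes exactly when $y_{s+1}=y_s^{-1}$. So the new word is cyclically reduced, and each exponent that was zero now has absolute value at least $k$. At least $L-|x|_i$ of the exponents were zero.
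\end{proof}

Taking $x=[a_2]$ shows that $t_1$ has infinite order. The case $k=1$ provides the cover that we need.

\begin{lemma}\label{two}
$X=Y_1\cup t_3^{-1}Y_2$.
\end{lemma}

\begin{proof}
By Lemma \ref{twist}, $|x|_3+|t_3x|_3\ge L_3(x)$, and $t_3$ preserves the other letter counts. Hence
\[
|x|+|t_3x|\ \ge\ 3L_3(x)\ \ge\ 3|x|_1+3|x|_2\ =\ 3|x|_1+3|t_3x|_2 .
\]
So $3|x|_1\le|x|$ or $3|t_3x|_2\le|t_3x|$.
\end{proof}

Exchanging $a_1$ and $a_2$ carries $Y_1$ to $Y_2$, so it remains to prove that $Y_1$ is small. The next two lemmas are conditions (i) and (ii) of Lemma \ref{small} for $p=[a_1]$. The orbit of $p$ consists of the \emph{primitive} classes, that is, the classes of members of bases.

\begin{lemma}\label{displace}
If $f\in\On$ moves $[a_1]$, then $ft_1^kY_1\cap t_1^kY_1=\emptyset$ for all large $k$.
\end{lemma}

\begin{proof}
Let the automorphism $\phi$ represent $f$. We need bounded cancellation \cite{Coo}: there is a constant $B$ such that, whenever $uv$ is a reduced word, at most $B$ letters of the reduced word $\phi(u)$ cancel against the reduced word $\phi(v)$. Here is the usual proof. Choose $\kappa$ so that $\phi$ and $\phi^{-1}$ are $\kappa$-Lipschitz for the word metric. Apply $\phi^{-1}$ to the vertices of the geodesic from $\phi(u)^{-1}$ to $\phi(v)$ in the Cayley tree. This gives a sequence from $u^{-1}$ to $v$ with steps of length at most $\kappa$. Every path from $u^{-1}$ to $v$ passes through $e$, so some term is within $\kappa$ of $e$. Hence the geodesic comes within $B=\kappa^2$ of $e$. Its distance from $e$ is the number of letters of $\phi(u)$ that cancel.

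Write $L=L_1$, and let $\ell(g)$ be the number of letters other than $a_1^{\pm1}$ in the reduced word for $g\in F_n$. Bounded cancellation gives
\begin{equation}\label{cancel}
\ell(\phi(uv))\ge\ell(\phi(u))+\ell(\phi(v))-2B\qquad\text{if $uv$ is reduced.}
\end{equation}
For $g\ne e$, cyclic reduction shows that $\ell(g^m)-|m|\,L([g])$ is a non-negative constant independent of $m\ne0$. Now $\phi(a_1)$ is not conjugate to a power of $a_1$: abelianizing shows that the exponent would be $\pm1$, and $f$ moves $[a_1]$. Therefore $\ell(\phi(a_1^m))\ge|m|$ for all $m$.

Let $y\in X$ have $L(y)>0$, and represent it by a word $w$ of the form \eqref{word} with $i=1$. Cut $w^r$ into its $2rL(y)$ pieces $y_s$ and $a_1^{m_s}$. Repeated use of \eqref{cancel} gives $\ell(\phi(w)^r)\ge r|y|_1-4BrL(y)$. Dividing by $r$ and letting $r\to\infty$, we obtain
\[
L(fy)\ge|y|_1-4B\,L(y).
\]
After increasing $B$, the same inequality holds for $f^{-1}$.

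If $x\in Y_1$, then $L(x)>0$ and $|x|_1\le L(x)/2$. By Lemma \ref{twist}, every $y\in t_1^kY_1$ therefore satisfies $|y|_1\ge kL(y)/2>0$. For $k>8B+2$ it follows that $L(f^{\pm1}y)>L(y)$ for all $y\in t_1^kY_1$. If both $y$ and $fy$ were in this set, we would have $L(y)<L(fy)<L(y)$.
\end{proof}

The last lemma is a standard argument with axes in a tree; compare \cite[\S I.6]{Ser}.

\begin{lemma}\label{faithful}
If $f\in\On$ fixes every primitive class in $Y_1$, then $f=e$.
\end{lemma}

\begin{proof}
Consider the basis $b_1=a_1a_2^2$, $b_j=a_j$ for $j\ge2$. Every non-empty product of distinct $b_j$ is primitive, and its class lies in $Y_1$. A representative $\phi$ of $f$ thus sends each such product to a conjugate of itself or of its inverse. From now on we use words in the new basis, and its Cayley tree.

Write $\phi(b_i)=g_ib_i^{\varepsilon_i}g_i^{-1}$ with $\varepsilon_i=\pm1$. Let $A_i$ be the line with vertex set $g_i\langle b_i\rangle$; any of its vertices can serve as $g_i$. Suppose that $A_i$ and $A_j$ are disjoint, and take $g_i$ and $g_j$ as close together as possible. Then $u=g_i^{-1}g_j$ is a non-empty reduced word that neither begins with $b_i^{\pm1}$ nor ends with $b_j^{\pm1}$. So $\phi(b_ib_j)$ is conjugate to the cyclically reduced word $b_i^{\varepsilon_i}ub_j^{\varepsilon_j}u^{-1}$, of length greater than $2$, which is impossible.

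Finitely many pairwise intersecting subtrees of a tree have a common vertex. Composing $\phi$ with an inner automorphism, we may therefore assume that $\phi(b_i)=b_i^{\varepsilon_i}$ for all $i$. For distinct $i,j,k$, the word $b_i^{\varepsilon_i}b_j^{\varepsilon_j}b_k^{\varepsilon_k}$ is then a cyclic permutation of $b_ib_jb_k$ or of its inverse. In the inverse the three indices occur in the opposite cyclic order, so the first alternative holds. As $n\ge3$, every $\varepsilon_i$ equals $1$.
\end{proof}

By Lemmas \ref{small}, \ref{displace} and \ref{faithful}, the set $Y_1$ is small. Lemma \ref{two} and Proposition \ref{cover} now give:

\begin{theorem}\label{out}
For every $n\ge3$, the group $\On$ is a Powers group, and hence is $C^*$-simple.
\end{theorem}

\emph{A remark on subgroups.} Theorems 2.3 and 2.7 of \cite{BrH} assert the Powers property for a non-cyclic group $\G$ that is either a pure irreducible subgroup of a mapping class group, or a torsion-free subgroup of $\On$ containing a fully irreducible element. Here we rely on the same theorems as that paper \cite{Iva}, \cite{BFH}, \cite{LeL}. They say that $\G$ is torsion-free, acts by homeomorphisms on a Hausdorff space $\Omega$, and contains an element $\phi$ with two fixed points $r,s$ whose stabilizers in $\G$ are cyclic. Moreover, for any neighbourhoods $U$ of $r$ and $V$ of $s$, one has $\phi^k(\Omega\smallsetminus V)\subset U$ for all large $k$.

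Take $U$ and $V$ disjoint, and apply Lemma \ref{small} to $Y=\Omega\smallsetminus V$ and $p=r$. Condition (i) holds because $\Omega$ is Hausdorff and $\phi^kY$ eventually lies in any neighbourhood of $r$. For (ii), a non-trivial element fixing $r$ shares a non-trivial power with $\phi$, so it fixes nothing outside $\{r,s\}$. But $\G r$ is infinite, since a torsion-free virtually cyclic group is cyclic, and applying powers of $\phi$ produces points of $Y\cap\G r$ outside $\{r,s\}$. Thus $\Omega\smallsetminus V$ is small. By symmetry so is $\Omega\smallsetminus U$, and Proposition \ref{cover} applies.

\section{Appendix on Powers' averaging argument}

We include the analytic step, which is due to Powers \cite{Pow}; see also \cite{Har} and \cite{BrH}. The canonical trace on $C^*_\lambda(\G)$ is $\tau(A)=\langle A\delta_e,\delta_e\rangle$. If $A\ne0$, then $\tau(A^*A)=\|A\delta_e\|^2>0$, because $A$ commutes with right translations.

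\begin{theorem}
If $\G$ is a Powers group, then $C^*_\lambda(\G)$ is simple and $\tau$ is its only tracial state.
\end{theorem}

\begin{proof}
Let $R=\sum_{f\in F}z_f\lambda(f)$, where $F\subset\G\smallsetminus\{e\}$ is finite. Given $N$, choose $C$, $D$ and $\gamma_1,\dots,\gamma_N$ as in the definition. Put $R_j=\lambda(\gamma_j)R\lambda(\gamma_j)^{-1}$, and let $P_j$ be the orthogonal projection onto $\ell^2(\gamma_jD)$. Since $F$ displaces $C$, we have $(1-P_j)R_j(1-P_j)=0$, so that $R_j=P_jR_j+(1-P_j)R_jP_j$. For unit vectors $\xi,\eta$ this gives
\[
|\langle R_j\xi,\eta\rangle|\le\|R\|\bigl(\|P_j\eta\|+\|P_j\xi\|\bigr).
\]
The $P_j$ are mutually orthogonal, so $\sum_j\|P_j\xi\|\le\sqrt N$ by the Cauchy--Schwarz inequality, and likewise for $\eta$. Hence $\|\frac1N\sum_jR_j\|\le2\|R\|/\sqrt N$.

For any $A\in C^*_\lambda(\G)$, the element $A-\tau(A)1$ is a norm limit of such sums $R$. Consequently $\tau(A)1$ is a norm limit of averages of unitary conjugates of $A$. Every tracial state is constant on these averages, and so equals $\tau$. A non-zero two-sided ideal contains an element $A$ with $\tau(A)=1$, together with all these averages. One of them is at distance less than $1$ from the identity, hence is invertible, so the ideal is the whole algebra.
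\end{proof}

\end{document}
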